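\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[titletoc]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\proof}{\noindent\textbf{Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}

\title{Hamilton-Jacobi theory, General Symmetries and the Mishchenko-Fomenko Conjecture}
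\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To reduce a complete solution of the Hamilton-Jacobi equation by a group of symmetries, one normally assumes that the solution is invariant. We remove this assumption for algebraic Hamiltonian systems, and we do not require the symmetries to be cotangent lifts. The basic result is a fixed point theorem: under a split solvable group, every polynomial or rational complete solution degenerates to an invariant one. It follows that Liouville integrability by rational functions passes to the reduced system, for every complex linear algebraic group and every regular momentum. For unipotent groups there is a polynomial version. We then consider the Mishchenko-Fomenko conjecture that noncommutative integrability implies Liouville integrability in the same class of functions. On cotangent bundles and coadjoint orbits we prove it for algebraic functions, and, when the motion comes from a commutative linear group of the appropriate kind, for rational and polynomial functions. Finally, we extend the theorems of Sadetov and Yakimova on commutative subalgebras of $S(\g)$ and $U(\g)$ to the invariants of any subalgebra of ad-nilpotent elements.
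\end{abstract}

\tableofcontents

\section{Introduction}

A complete solution of the Hamilton-Jacobi equation
\[
H\Big(q^i,\frac{\partial S}{\partial q^i}(q,a)\Big)=E(a),\qquad
\det\Big(\frac{\partial^2S}{\partial q^i\partial a^j}\Big)\neq0,
\]
is a foliation of the phase space by lagrangian submanifolds on which $H$ is constant. The parameters $a^j$ are then commuting first integrals. Conversely, $n$ independent commuting integrals give back $S$ by a quadrature. Such foliations always exist locally away from equilibria. The question becomes meaningful once the integrals are required to belong to a given class, such as the polynomials or the rational functions.

The behaviour of complete solutions under reduction was studied by Ge and Marsden \cite{GM}, and then by de Le\'on, Mart\'in de Diego and Vaquero \cite{LMV}, who based the theory on the coisotropic reduction of lagrangian submanifolds. In \cite{LMV} the action is a cotangent lift, the solution is invariant, and the momentum is a fixed point of the coadjoint action. A theory for general symmetries is posed there as an open problem. Later developments include \cite{GMP} and the contact version \cite{LE}.

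Invariance is a serious restriction, because the integrals at hand need have nothing to do with the symmetry. This happens for superintegrable systems, whose lagrangian foliations are far from unique. Averaging does not help, since the averages of commuting functions need not commute. Zung \cite{Zung} and Jovanovi\'c \cite{Jov} compared the integrability of a system and of its reduction for compact groups, in the smooth category and in the noncommutative sense.

A closely related problem is the conjecture of Mishchenko and Fomenko \cite{MF}. It asks whether a system which is integrable in the noncommutative sense is Liouville integrable by functions of the same class. It was proved for finite-dimensional Lie algebras of integrals by Sadetov \cite{Sad}, see also \cite{VY}, and for smooth functions by Bolsinov and Jovanovi\'c \cite{BJ}. The smooth proof uses cut-off functions and gives no information about algebraic integrals.

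We treat both problems for algebraic systems over $\kk=\mathbb R$ or $\mathbb C$. The terminology is explained in Section \ref{prel}.

\begin{theorem}\label{main}
Let a connected linear algebraic group $G$ act on a smooth symplectic variety $X$ of dimension $2n$ with an equivariant momentum map $J$. Let $H$ be a $G$-invariant hamiltonian which is rationally integrable. No relation between its integrals and $G$ is assumed.
\begin{enumerate}
\item If $G$ is split solvable, then $H$ has a $G$-invariant rational complete solution. If $X$ is affine and $H$ is polynomially integrable, this solution can be taken polynomial.
\item The reduced hamiltonian at $\mu\in\g^*$ is rationally integrable in each of the following cases:
\begin{enumerate}
\item $\kk=\mathbb C$, $G$ is arbitrary and $\mu$ is a regular element of $\g^*$;
\item $G$ is split solvable and $\mu$ is arbitrary;
\item $G$ is split reductive and $\mu$ is a regular element of the dual of a split Cartan subalgebra.
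\end{enumerate}
\item If $G$ is split solvable and $J$ is dominant, then $H$ has $n-\frac12\rk\g^*$ independent commuting $G$-invariant rational integrals, which is the largest possible number. If $G$ is unipotent, $X$ is affine and $H$ is polynomially integrable, they can be taken polynomial.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mf}
Let $X$ be a symplectic variety which carries some complete involutive set of rational functions, for instance a cotangent bundle or a coadjoint orbit. Let $H$ be integrable in the noncommutative sense by rational functions.
\begin{enumerate}
\item $H$ is algebraically integrable. The same holds if the given integrals are only algebraic.
\item Suppose that the invariant foliation is the orbit foliation of a birational symplectic action of $\Ga^r\times\Gm^s$. Then $H$ is rationally integrable.
\item Suppose moreover that $X$ is affine and carries a complete involutive set of polynomials, that the action is a regular action of $\Ga^r$, and that $H$ and the central integrals are polynomials. Then $H$ is polynomially integrable.
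\end{enumerate}
\end{theorem}

\begin{theorem}\label{pairs}
Let $\g$ be a finite-dimensional complex Lie algebra and $\lf\subset\g$ a subalgebra of ad-nilpotent elements. Then $S(\g)^{\lf}$ contains a Poisson-commutative subalgebra, and $U(\g)^{\lf}$ contains a commutative subalgebra, of transcendence degree
\[
\tfrac12(\dim\g+\ind\g)-\tfrac12(\dim\lf-\ind\lf).
\]
\end{theorem}

The number in Theorem \ref{pairs} is the upper bound of Molev and Yakimova \cite{MY}. The case $\lf=0$ consists of the theorems of Sadetov \cite{Sad} and Yakimova \cite{Yak}, both of which we use.

Our method replaces averaging by degeneration. We move the given integrals to infinity along the group and take the limit of the whole algebra that they generate. The ingredients have a history. Malcev \cite{Mal} passed to leading terms to study abelian subalgebras of semisimple Lie algebras. Vinberg \cite{Vin} and Shuvalov \cite{Shu} studied limits of Mishchenko-Fomenko subalgebras. The control of independence under a limit goes back to Ziglin's lemma \cite{Zig}. The proof of Theorem \ref{mf}(1) is a form of Hamilton's device of using initial data on a cross-section as constants of motion. Our contribution is to apply Borel's fixed point argument to an arbitrary integrable system, retaining both its hamiltonian and its completeness, and to combine this with reduction by stages.

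We do not settle the polynomial Mishchenko-Fomenko conjecture in general. Also, for compact real groups Theorem \ref{main} applies only after complexification, so the integrals it gives may be complex-valued.

Section \ref{prel} fixes the notation. Section \ref{hj} contains the fixed point theorem, reduction and reconstruction, and proves Theorem \ref{main}. Theorem \ref{mf} is proved in Section \ref{dyn}. Section \ref{ex} gives applications and shows that some of the hypotheses are needed. The appendices contain two facts about valuations and the enveloping algebra part of Theorem \ref{pairs}.

\section{Preliminaries}\label{prel}

Varieties are irreducible and defined over $\kk=\mathbb R$ or $\mathbb C$. Real varieties are assumed to have smooth real points. Regular functions on an affine variety are called polynomials. We write $\Ga$ and $\Gm$ for the additive and the multiplicative group.

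\subsection{Involutive sets}

Let $X$ be a Poisson variety and $K=\kk(X)$ its field of rational functions. We denote by $\rk X$ the generic rank of the bracket, and we put
\[
b(X)=\dim X-\tfrac12\rk X .
\]
For a Lie algebra $\g$, the index is $\ind\g=\dim\g-\rk\g^*$, so that $b(\g^*)=\frac12(\dim\g+\ind\g)$. An element $\mu\in\g^*$ is {\it regular} if its stabilizer $\g_\mu$ has dimension $\ind\g$.

For $S\subset K$, let $dS$ be the $K$-span of the differentials of the elements of $S$. Its dimension is the transcendence degree $\td S$. The set $S$ is {\it involutive} if its elements Poisson commute. In that case $dS$ is isotropic, so $\td S\le b(X)$. We call $S$ {\it complete} if equality holds. Since the bracket is a biderivation, a function which is algebraic over $\kk(S)$ commutes with every function that commutes with $S$.

On a cotangent bundle $T^*Q$, the functions on $Q$ form a complete involutive set. We also use the following results.

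\begin{proposition}[Sadetov \cite{Sad}; Vinberg and Yakimova \cite{VY}]\label{sad}
The dual of any finite-dimensional Lie algebra carries a complete involutive set of polynomials. The same is true of each coadjoint orbit of a linear algebraic group.
\end{proposition}

\subsection{Solvable groups}\label{solv}

A connected linear algebraic group $B$ is {\it split solvable} if it has a chain of closed connected normal subgroups
\begin{equation}\label{chain}
1=B_0\subset B_1\subset\dots\subset B_k=B,\qquad B_j/B_{j-1}\simeq\Ga\ \text{or}\ \Gm .
\end{equation}
All connected solvable groups over $\mathbb C$ are of this kind, and so are all connected algebraic groups of triangular matrices over $\mathbb R$.

An action of $B$ on an algebra is {\it locally finite} if the algebra is a union of finite-dimensional algebraic representations. We need the following standard facts, see \cite{Bor,Ros}.
\begin{itemize}
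\item For an action on a variety $Y$, $\td\kk(Y)^B$ is the codimension of a generic orbit.
\item If $Y$ is affine and $B$ is unipotent, then $\kk(Y)^B$ is the fraction field of $\kk[Y]^B$.
\item If a split solvable group $B$ acts birationally on $Y$, then $\kk(Y)$ is the fraction field of a $B$-stable subalgebra on which the action is locally finite.
\end{itemize}
For the last fact, regularize the action. The generic orbit is a homogeneous space of a solvable group over the field $\kk(Y)^B$. It is therefore affine, and one takes its coordinate ring.

\subsection{Momentum maps and reduced spaces}\label{mom}

Let a connected group $G$ act on a smooth Poisson variety $X$. A momentum map is an equivariant morphism $J:X\to\g^*$ such that each $\xi\in\g$ acts on functions by $\{J_\xi,\cdot\}$. Thus $f$ is $G$-invariant if and only if it commutes with all the $J_\xi$.

Let $X$ be symplectic and $\mu\in\g^*$. As usual, we reduce at points where $J$ is a submersion. More precisely, let $Y_\mu$ be any component of $J^{-1}(\mu)$ at whose generic point $J$ is a submersion and $H$ is defined. The kernel of the symplectic form restricted to $Y_\mu$ is generically tangent to the orbits of $G_\mu^0$, the identity component of the stabilizer. Hence $\kk(Y_\mu)^{G_\mu^0}$ is the function field of a symplectic variety of dimension $\dim X-\dim\g-\dim\g_\mu$. We call it the {\it reduced space}, and we call $H|_{Y_\mu}$ the {\it reduced hamiltonian}. If $G_\mu$ is connected, as it is for regular semisimple $\mu$ and reductive $G$, this is the birational form of the Marsden-Weinstein quotient \cite{MW}.

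If $\mu$ is fixed by the coadjoint action, then $Y_\mu$ is coisotropic and the construction makes sense for any Poisson $X$. The bracket of two elements of $\kk(Y_\mu)^G$ is computed by extending them to $X$, taking the bracket there, and restricting.

\section{The Hamilton-Jacobi Equation}\label{hj}

\subsection{Complete solutions}

As in \cite{LMV}, we work with lagrangian submanifolds and not with their generating functions.

\begin{definition}
A {\rm rational complete solution} for $H\in K$ is a complete involutive subfield of $K$ containing $H$. If $X$ is affine, a {\rm polynomial complete solution} is a complete involutive subalgebra of $\kk[X]$ containing $H$. An {\rm algebraic complete solution} is a complete involutive subfield, containing $H$, of a finite extension of $K$. When such a solution exists, $H$ is called rationally, polynomially or algebraically {\rm integrable}.

A complete solution is $G$-{\rm invariant} if $G$ maps it to itself.
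\end{definition}

\begin{remark}{\rm
Let $X=T^*Q$ and let $F_1,\dots,F_n$ be independent elements of a complete solution. The generic level sets $F=a$ are lagrangian, and $H$ is locally constant on them. Where they project regularly to $Q$, the integral $S(q,a)=\int p_i\,dq^i$ along them is a complete solution in the classical sense. Invariance means that $G$ permutes these lagrangian submanifolds.}
\end{remark}

\subsection{Invariant solutions}

\begin{theorem}[Fixed point theorem]\label{fixed}
Let a split solvable group $B$ act on $K$ by Poisson automorphisms. Let $\A\subset K$ be a $B$-stable subalgebra with fraction field $K$, on which the action is locally finite. Let $H\in K^B$.
\begin{enumerate}
\item If $H$ lies in an involutive subalgebra of $\A$ of transcendence degree $m$, then it lies in a $B$-stable involutive subalgebra of $\A$ of transcendence degree at least $m$.
\item The same statement holds for subfields of $K$.
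\end{enumerate}
\end{theorem}

\proof Choose independent elements $F_1,\dots,F_m$ of the given subalgebra or subfield. Let $g\in\A$ be a common denominator of $H,F_1,\dots,F_m$, with $g=1$ in case (1). Put
\[
\ell=\kk g,\qquad V_1=g\cdot\operatorname{span}(1,H,F_1,\dots,F_m),\qquad V_d=V_1^{\,d},
\]
where the power denotes the span of the products of $d$ elements. Then
\begin{equation}\label{dim}
\dim V_d\ge\binom{d+m}{m}.
\end{equation}
Choose a finite-dimensional $B$-stable subspace $W\subset\A$ containing $V_1$. We regard $x=(\ell,V_1,V_2,\dots)$ as a point of the product
\[
\mathbb P(W)\times\prod_{d\ge1}\operatorname{Gr}(\dim V_d,W^d).
\]
It satisfies the conditions
\begin{align}
&\ell+H\ell\subset V_1, \label{c1}\\
&V_dV_e\subset V_{d+e}, \label{c2}\\
&f_1\{f_2,f_3\}+f_2\{f_3,f_1\}+f_3\{f_1,f_2\}=0\qquad\text{for } f_1,f_2,f_3\in V_d. \label{c3}
\end{align}
The last one holds because its left side equals $f_1^3\{f_2/f_1,f_3/f_1\}$ when $f_1\ne0$. Each condition involves finitely many factors and is Zariski closed. Each is preserved by $B$; for \eqref{c1} this uses the invariance of $H$.

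We claim that the product contains a $B$-fixed $\kk$-point satisfying \eqref{c1}--\eqref{c3}. Use the chain \eqref{chain}, and suppose that we have such a point fixed by $B_{j-1}$. In each factor, its orbit map under $B_j$ is a morphism from $B_j/B_{j-1}\subset\mathbb P^1$ to a projective variety. This morphism extends to $\mathbb P^1$, and we take its value at $\infty$. The value is a $\kk$-point. It is fixed by $B_j$, because the action of $\Ga$ or $\Gm$ on itself extends to $\mathbb P^1$ and fixes $\infty$. The closed conditions pass to the limit. The claim follows by induction on $j$.

Denote the fixed point again by $(\ell,V_1,V_2,\dots)$. The dimensions have not changed, so \eqref{dim} still holds. Write $\ell=\kk g_0$. In case (1) the line $\kk\cdot1$ has not moved, and we take $g_0=1$.

By \eqref{c1} and \eqref{c2} the spaces $g_0^{-d}V_d$ increase with $d$, and their union $\C$ is an algebra containing $H$. It is involutive by \eqref{c3} with $f_1=g_0^d$. It is $B$-stable, since $B$ preserves $V_d$ and multiplies $g_0$ by scalars. Lemma \ref{growth} gives $\dim V_d=O(d^{\td\C})$, and so \eqref{dim} implies $\td\C\ge m$. In case (1) we have $\C\subset\A$. In case (2) we take the fraction field of $\C$. \qed

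This proves Theorem \ref{main}(1). Replacing $\C$ by the algebra generated by $g_0^{-d}V_d$ for one large $d$, we may assume that it is the coordinate ring of an affine $B$-variety. The facts of Section \ref{solv} then apply to it.

\begin{remark}{\rm
The limit has to be taken in all degrees. On $T^*\kk^2$, consider the involutive pair $q^1,\ (q^1)^2+q^2$, and let $\Gm$ dilate $q^1$. The limit of $V_1$ is spanned by $1,q^1,(q^1)^2$, which has transcendence degree one. The missing function $q^2$ is found in the limit of $V_2$.}
\end{remark}

\subsection{Reduction and Reconstruction}

We first consider a one-dimensional group. In this case the momentum can be inserted into the involutive set without reducing its size.

\begin{lemma}\label{one}
Let $\Gamma=\Ga$ or $\Gm$ act birationally on a Poisson variety with function field $K$, with generator $\{c,\cdot\}$ for some $c\in K$. If $H\in K^\Gamma$ lies in an involutive subfield of transcendence degree $m$, then $H$ and $c$ lie in an involutive subfield of $K^\Gamma$ of transcendence degree at least $m$.

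If $\Gamma=\Ga$ acts locally finitely on a subalgebra $\A$ with fraction field $K$, and $c,H\in\A$, the same holds for subalgebras of $\A$ and $\A^\Gamma$.
\end{lemma}

\proof The function $c$ is invariant and commutes with $K^\Gamma$. By Theorem \ref{fixed} we may assume that the given subfield $L$ is $\Gamma$-stable. If $\Gamma$ acts trivially on $L$, take $L(c)$.

Otherwise $\td L^\Gamma=\td L-1$. In this case $c$ does not commute with $L$, so it is not algebraic over $L$. Hence $L^\Gamma(c)$ has the same transcendence degree as $L$, and it contains $H$.

For subalgebras use $\C^\Gamma[c]$, noting that the fraction field of $\C^\Gamma$ is the field of invariants of the fraction field of $\C$. \qed

\begin{proposition}[Reduction at a fixed momentum]\label{red}
Let a split solvable group $B$ of dimension $k$ act on a smooth Poisson variety $X$ with momentum map $J$. Let $\chi\in\bb^*$ be fixed by the coadjoint action. Let $Y$ be a component of $J^{-1}(\chi)$ at whose generic point $J$ is a submersion and $H\in K^B$ is defined.

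If $H$ lies in an involutive subfield of $K$ of transcendence degree $m$, then $H|_Y$ lies in an involutive subfield of $\kk(Y)^B$ of transcendence degree at least $m-k$.

Suppose that $X$ is affine and $B$ is unipotent. Let $I_j\subset\kk[X]$ be the ideal generated by the functions $J_\xi-\chi(\xi)$, $\xi\in\operatorname{Lie}B_j$, and suppose that every $I_j$ is prime. Then the same statement holds for subalgebras of $\kk[X]$ and $\kk[Y]^B$.
\end{proposition}

\proof Choose a basis $\xi_1,\dots,\xi_k$ of $\bb$ adapted to \eqref{chain}, and put $c_j=J_{\xi_j}-\chi(\xi_j)$. Let $Y_j$ be the component of $\{c_1=\dots=c_j=0\}$ containing $Y$. It is unique, and smooth at the generic point of $Y$. We obtain a chain of $B$-stable coisotropic subvarieties
\[
X=Y_0\supset Y_1\supset\dots\supset Y_k=Y,
\]
each a divisor in the preceding one. Let $K_j=\kk(Y_j)^{B_j}$, with the reduced bracket.

For $i\le j$, the element $[\xi_i,\xi_{j+1}]$ lies in $\operatorname{Lie}B_j$ and is annihilated by $\chi$. Hence $\{c_i,c_{j+1}\}$ vanishes on $Y_j$. It follows that $c=c_{j+1}|_{Y_j}$ belongs to $K_j$, and that it generates the action of $\Gamma=B_{j+1}/B_j$ on $K_j$.

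Assume inductively that $H|_{Y_j}$ lies in an involutive subfield of $K_j$ of transcendence degree at least $m-j$. By Lemma \ref{one} there is such a subfield $L$ contained in $K_j^\Gamma$ and containing $c$. Let $\bar L$ consist of the restrictions to $Y_{j+1}$ of those elements of $L$ which are defined at its generic point.

Then $\bar L$ is a subfield of $K_{j+1}$ containing $H|_{Y_{j+1}}$. It is involutive, because the brackets of $K_j$ and $K_{j+1}$ can be computed with the same extensions to $X$. By Lemma \ref{residue}, $\td\bar L\ge m-j-1$. This completes the induction.

In the polynomial case $\kk[Y_j]=\kk[X]/I_j$. Apply Lemma \ref{one} to $\A=\kk[Y_j]^{B_j}$. It gives an involutive subalgebra $\C\subset\A^\Gamma$ containing $c$ and $H|_{Y_j}$. Let $L$ be its fraction field, and let $\C'=L\cap\kk[Y_j]$.

It suffices to show that the restriction of $\C'$ to $Y_{j+1}$ has fraction field $\bar L$. A nonzero element of $\bar L$ is the restriction of a quotient $f/g$, where $f,g\in\C$ vanish to the same order $a$ along $Y_{j+1}$. The ideal of $Y_{j+1}$ in $\kk[Y_j]$ is the prime ideal $(c)$. Therefore $f/c^a$ and $g/c^a$ belong to $\C'$, and their restrictions have the required quotient. \qed

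We pass to other groups and other momenta by means of polarizations. A {\it polarization} at $\mu\in\g^*$ is a subalgebra $\bb\subset\g$ such that
\[
\mu([\bb,\bb])=0,\qquad \dim\bb=\tfrac12(\dim\g+\dim\g_\mu).
\]
It is maximal isotropic for the form $\mu([\cdot,\cdot])$, so it contains $\g_\mu$. Its algebraic hull has the same derived algebra, and is therefore isotropic too. Hence $\bb$ is the Lie algebra of a closed connected subgroup $B$.

\begin{proposition}[Reduction at a general momentum]\label{gen}
In the situation of Theorem \ref{main}, suppose that $\mu$ has a polarization whose group $B$ is split solvable. Then the reduced hamiltonian at $\mu$ is rationally integrable.
\end{proposition}

\proof The momentum map of $B$ is $J_B=J|_{\bb}$, and $\chi=\mu|_{\bb}$ is fixed by $B$. Let $Y$ be the closure of $B\cdot Y_\mu$. It is contained in $J_B^{-1}(\chi)$, and $J_B$ is a submersion at its generic point. Moreover,
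\[
\dim Y=(2n-\dim\g)+(\dim\bb-\dim\g_\mu)=2n-\dim\bb .
\]
Thus $Y$ is a component of $J_B^{-1}(\chi)$. By Proposition \ref{red}, $H|_Y$ lies in an involutive subfield of $\kk(Y)^B$ of transcendence degree at least $n-\dim\bb$.

The domain of a $B$-invariant rational function is $B$-stable, and $B\cdot Y_\mu$ is dense in $Y$. Since $G_\mu^0\subset B$, restriction defines an embedding
\[
\kk(Y)^B\hookrightarrow\kk(Y_\mu)^{G_\mu^0}.
\]
Both fields have transcendence degree $2(n-\dim\bb)$, and both reduced forms are induced by the symplectic form of $X$. The embedding is therefore Poisson, and it carries our subfield to a complete solution for $H|_{Y_\mu}$. \qed

This proves Theorem \ref{main}(2). In case (a), every regular element of the dual of a complex Lie algebra has a solvable polarization \cite[1.12.16]{Dix}. In case (b), every element of the dual of a completely solvable Lie algebra has a polarization \cite[1.12.10]{Dix}, and its group is again split solvable. In case (c) one takes a Borel subalgebra containing the Cartan subalgebra.

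The opposite direction is a well-known consequence of Sadetov's theorem. We include the count, since it also gives the upper bound in Theorem \ref{main}(3).

\begin{proposition}[Reconstruction]\label{rec}
Let a connected group $G$ act on a smooth Poisson variety $X$ with dominant momentum map. Let $S\subset K^G$ be involutive, and let $\mathcal M\subset\kk[\g^*]$ be complete and involutive. Then $S\cup J^*\mathcal M$ is involutive, of transcendence degree at least $\td S+\frac12\rk\g^*$. In particular
\[
\td S\le b(X)-\tfrac12\rk\g^*,
\]
and $S\cup J^*\mathcal M$ is complete if equality holds.
\end{proposition}

\proof Invariant functions commute with all functions of $J$, so the union is involutive. Since $J$ is dominant, $\xi\mapsto dJ_\xi$ embeds $\g\otimes K$ in the rational one-forms. An element of $dS\cap d(J^*\mathcal M)$ is orthogonal to all the $dJ_\xi$. Hence it lies in the kernel of the Lie-Poisson form at the generic point of $\g^*$, which has dimension $\ind\g$. Therefore
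\[
\dim\big(dS+d(J^*\mathcal M)\big)\ge\td S+b(\g^*)-\ind\g=\td S+\tfrac12\rk\g^*.
\]
\qed

\begin{theorem}\label{iff}
Let a split solvable group $B$ act on a smooth Poisson variety $X$ with dominant momentum map. A $B$-invariant hamiltonian is rationally integrable if and only if it lies in an involutive subfield of $K^B$ of transcendence degree $b(X)-\frac12\rk\bb^*$.

If $X$ is affine and $B$ is unipotent, the same holds for polynomial integrability and subalgebras of $\kk[X]^B$.
\end{theorem}

\proof One implication is Proposition \ref{rec}. For the other we use the shifting trick. Give $\bb^*$ the opposite bracket, and let $B$ act diagonally on $X\times\bb^*$. The momentum map $(x,\nu)\mapsto J(x)-\nu$ is a submersion, and the ideals $I_j$ at the level $0$ are prime. The zero level is the graph of $J$. The reduced field is therefore $K^B$ with its own bracket, and in the affine case the reduced algebra is $\kk[X]^B$.

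By Proposition \ref{sad}, $H$ lies in an involutive set on $X\times\bb^*$ of transcendence degree $b(X)+b(\bb^*)$. Proposition \ref{red} gives an involutive set of invariants on $X$, containing $H$, of transcendence degree at least
\[
b(X)+b(\bb^*)-\dim\bb=b(X)-\tfrac12\rk\bb^* .
\]
\qed

The proof of Theorem \ref{main} is now complete.

\section{Complete solutions and noncommutative integrability}\label{dyn}

Let $X$ be symplectic of dimension $2n$. A hamiltonian $H$ is {\it integrable in the noncommutative sense} by rational functions if there are subfields $\Z\subset\F\subset K$ such that
\[
H\in\Z,\qquad \td\Z=k,\qquad \td\F=2n-k,\qquad \{\Z,\F\}=0 .
\]
We call the elements of $\Z$ the {\it central integrals}. The generic level sets of $\F$ are isotropic of dimension $k$, and their tangent spaces are spanned by the hamiltonian vector fields of $\Z$. They form the {\it invariant foliation}. To say that the central integrals are polynomials means that $\Z$ contains $k$ independent polynomials.

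All three parts of Theorem \ref{mf} use the same count. Let $L$ be a complete involutive subfield of $K$, and let $\rho$ be the rank of the pairing between $d\Z$ and $dL$ given by the bracket. Since $dL$ is lagrangian,
\begin{equation}\label{cap}
\dim(d\Z\cap dL)=k-\rho .
\end{equation}
Suppose that, at a general point, we have $n-\rho$ independent covectors in $dL$. By \eqref{cap}, they span together with $d\Z$ a space of dimension at least
\begin{equation}\label{count}
(n-\rho)+k-(k-\rho)=n .
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem \ref{mf}:}
(1) If the given integrals are algebraic, pass to a finite cover of an open subset of $X$ on which they are rational. The cover still carries a complete involutive subfield $L$.

Choose a transcendence basis $f_1,\dots,f_\rho,g_1,\dots,g_{n-\rho}$ of $L$ such that the pairing of $d\Z$ with $df_1,\dots,df_\rho$ has rank $\rho$. We work near a general $\kk$-point $x$. Let
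\[
\Sigma=\{f_1=f_1(x),\dots,f_\rho=f_\rho(x)\}.
\]
This submanifold is transverse to the invariant foliation. By the maximality of $\rho$, a vector tangent to a leaf which annihilates the $df_j$ annihilates all of $dL$. Thus $g_i$ is locally constant on the intersection of $\Sigma$ with each leaf. There is consequently a unique germ $G_i$ at $x$ which is constant on the leaves and equals $g_i$ on $\Sigma$.

The germ $G_i$ is algebraic. Indeed, let $\pi$ be the map given by a transcendence basis of $\F$. Its restriction to $\Sigma$ is a submersion at $x$, so it has an algebraic local section $s$ through $x$. Then $G_i=g_i\circ s\circ\pi$.

Along $\Sigma$, the form $dG_i-dg_i$ is a combination of the $df_j$. The $dG_i$ are therefore independent elements of $dL$ there, and $\{G_i,G_l\}$ vanishes on $\Sigma$. The $G_i$ commute with $\Z$. By the Jacobi identity their brackets do too, so these brackets are constant on the leaves, and vanish near $x$.

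Thus $\Z$ and the $G_i$ generate an involutive field. It contains $H$, and it is complete by \eqref{count}.

(2) Let $\Gamma=\Ga^r\times\Gm^s$. By Theorem \ref{fixed}, applied with the zero hamiltonian, we may assume that $L$ is $\Gamma$-stable. The generators of $\Gamma$ and the hamiltonian vector fields of $\Z$ span the same distribution. Hence they have rank $\rho$ on $L$, and $\td L^\Gamma=n-\rho$. For the same reason $L^\Gamma$ commutes with $\Z$. By \eqref{count}, the field generated by $L^\Gamma$ and $\Z$ is a complete solution for $H$.

(3) By Theorem \ref{fixed}(1) we may take for $L$ the fraction field of a $\Gamma$-stable involutive subalgebra $\C\subset\kk[X]$. As $\Gamma$ is unipotent, $\C^\Gamma$ has fraction field $L^\Gamma$. The algebra generated by $\C^\Gamma$ and $\Z\cap\kk[X]$ is then a polynomial complete solution. \qed

\begin{remark}{\rm
The group in part (2) may act only after a finite extension of $\Z$. This happens, for instance, when the frequencies are algebraic functions of the central integrals. One then applies the theorem on the corresponding cover of $X$. The resulting integrals are rational on each generic level of $\Z$, and depend algebraically on the level.}
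\end{remark}

\section{Examples}\label{ex}

\subsection{Polynomial and rational flows}

Take Lemma \ref{one} with the zero hamiltonian, and start from the functions on the configuration space.

\begin{corollary}
Let $Q$ be a smooth affine variety and $c$ a rational function on $T^*Q$.
\begin{enumerate}
\item If $c$ is a polynomial and its flow is polynomial in time, that is, $\{c,\cdot\}$ is locally nilpotent, then $c$ is polynomially integrable.
\item Suppose that the flow of $c$ is rational in the initial point and in $t$, or in the initial point and in $e^{\lambda t}$ for some nonzero $\lambda\in\kk$. Then $c$ is rationally integrable.
\end{enumerate}
\end{corollary}

No triangular or linear normal form of the flow is required.

\subsection{A symmetry which is not a cotangent lift}

On $T^*\mathbb R^2$, the hamiltonian $H=p_1^2+p_2^2$ separates in elliptic coordinates, with the integral
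\[
F=(q^1p_2-q^2p_1)^2+p_1^2 .
\]
The function $c=p_1^3/3$ generates the symmetry $q^1\mapsto q^1+tp_1^2$, which does not preserve this complete solution. It sends $F$ to
\[
F+2tp_1^2p_2(q^1p_2-q^2p_1)+t^2p_1^4p_2^2 .
\]
As $t\to\infty$, the span of $1,H,F$ tends to the span of $1,H,p_1^4p_2^2$. The limit foliation is $p=\text{const}$. So the construction of Theorem \ref{fixed} turns elliptic separation into Cartesian separation, which is invariant.

\subsection{Representations and coadjoint orbits}

Theorem \ref{main} has content even for $H=0$, where it produces integrable systems on reduced spaces. A symplectic vector space is a cotangent bundle, although not necessarily an equivariant one. Coadjoint orbits are covered by Proposition \ref{sad}.

\begin{corollary}
Let $G$ be a connected complex linear algebraic group and $\mu\in\g^*$ a regular element. Let $X$ be a product of symplectic representations of $G$ and of coadjoint orbits of linear algebraic groups containing $G$. Then each reduced space of $X$ at $\mu$ carries a complete involutive set of rational functions.
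\end{corollary}

This includes representations with no invariant lagrangian subspace, such as the binary forms of odd degree.

\subsection{Pairs of Lie algebras}

Let $\lf\subset\g$ consist of ad-nilpotent elements. By Engel's theorem $\lf$ is nilpotent. The unipotent group with Lie algebra $\lf$ acts algebraically on $\g^*$, and its momentum map is the restriction $\g^*\to\lf^*$, which is surjective. Theorem \ref{iff} with $H=0$ and Proposition \ref{sad} give the statement about $S(\g)^{\lf}$ in Theorem \ref{pairs}. The statement about $U(\g)^{\lf}$ is proved in Appendix \ref{B}.

\subsection{Homogeneous spaces}

The geodesic flow of a normal metric on a compact homogeneous space is integrable in the noncommutative sense by polynomials \cite{BJ0}. The central integrals are the invariant polynomials of the Lie algebra, composed with the momentum map. By Theorem \ref{mf}(1), each of these flows is Liouville integrable by algebraic functions, which are real near a general point. They may be multivalued, so the question in \cite{BJ} about polynomial integrals is not answered here.

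\subsection{The role of the hypotheses}

Theorem \ref{main}(1) fails for general groups. Let $Sp_4$ act on $\kk^4$, and take $H=0$. An invariant lagrangian foliation would give a lagrangian subspace preserved by the stabilizer of a vector $v\neq0$. The only proper nonzero subspaces preserved by this stabilizer are $\kk v$ and $v^\perp$.

The polynomial statement of Theorem \ref{iff} fails for general split solvable groups. Let $B$ be a Borel subgroup of $SL_3$, acting on $X=\mathfrak{sl}_3^*$. Here $b(X)-\frac12\rk\bb^*=5-2=3$, so there are three independent commuting rational invariants. But every $B$-invariant polynomial is $SL_3$-invariant, and at most two of those are independent.

\section{Conclusions and Future Research}

For algebraic systems, a complete solution need not be invariant in order to be reduced. A split solvable group first moves it to an invariant limit, and reduction by stages then removes one integral for each dimension of the group. Polarizations extend the conclusion to all complex linear algebraic groups at regular momenta. The following questions are left open by these arguments.

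\begin{enumerate}
\item {\it Compact real groups.} The two limit points of the complexified orbit of a circle may be complex conjugates. Does the reduction of a rationally integrable system by a circle always have a real rational complete solution?
\item {\it Singular momenta and finite groups.} For a semisimple group, $\mu=0$ has no solvable polarization. For a finite group there is no direction in which to degenerate. Does Theorem \ref{main}(2) hold in these cases?
\item {\it Other invariant manifolds.} Can the algebraic integrals in Theorem \ref{mf}(1) be made rational when the invariant manifolds are open subsets of abelian varieties?
\end{enumerate}

\begin{appendices}

\section{Valuations}\label{A}

Both lemmas in this appendix are standard.

\begin{lemma}\label{growth}
Let $K$ be a finitely generated extension of $\kk$, let $W\subset K$ be a finite-dimensional subspace, and let $L\subset K$ be a subfield of transcendence degree $m$. Let $V_d\subset W^d$ be subspaces such that the quotient of any two nonzero elements of $V_d$ lies in $L$. Then $\dim V_d=O(d^m)$.
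\end{lemma}

\proof Extending scalars, we may assume that $\kk=\mathbb C$. Choose a smooth projective model of $K$, of dimension $N$, and an ample divisor $D$ with $W\subset H^0(D)$. A complete flag of subvarieties, smooth at its last point, defines a valuation $v:K^*\to\mathbb Z^N$ with two properties \cite{LM}:
\begin{itemize}
\item the nonzero elements of a subspace of dimension $e$ take exactly $e$ values;
\item the values on $H^0(dD)$ lie in a ball of radius $O(d)$.
\end{itemize}
Functions with linearly independent values are algebraically independent, so the lattice $v(L^*)$ has rank at most $m$. The values on $V_d$ lie in a single coset of this lattice. Hence there are $O(d^m)$ of them. \qed

\begin{lemma}\label{residue}
Let $D$ be a prime divisor in a variety $Y$ which is smooth at the generic point of $D$. Let $L\subset\kk(Y)$ be a subfield. Let $\bar L\subset\kk(D)$ be the field of restrictions of the elements of $L$ which are defined at that point. Then $\td\bar L\ge\td L-1$.
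\end{lemma}

\proof Let $\bar u_1,\dots,\bar u_e\in\kk(D)$ be algebraically independent over $\bar L$, and lift them to $u_1,\dots,u_e\in\kk(Y)$. Suppose that the $u_i$ satisfy a nonzero polynomial relation over $L$. Divide it by a coefficient of least order along $D$, and restrict. This gives a nonzero relation over $\bar L$, which is impossible. Therefore
\[
\dim D-\td\bar L\le\dim Y-\td L .
\]
\qed

\section{Enveloping algebras}\label{B}

We complete the proof of Theorem \ref{pairs}. Let $U=U(\g)$, with its standard filtration $U_d$, so that $\gr U=S(\g)$. For a commutative subalgebra $\C\subset U$, Lemma \ref{growth} applied to $\gr\C$ gives
\begin{equation}\label{gk}
\dim(\C\cap U_d)=O\big(d^{\td\gr\C}\big).
\end{equation}
Elements with independent symbols are independent. Together with \eqref{gk}, this shows that $\td\C=\td\gr\C$.

We use induction on $\dim\lf$. For $\lf=0$ the statement is Yakimova's theorem \cite{Yak} that $U(\g)$ contains a commutative subalgebra of transcendence degree $\frac12(\dim\g+\ind\g)$.

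Let $\lf=\lf'\oplus\mathbb C\xi$, where $\lf'$ is an ideal. By induction there is a commutative subalgebra $\C\subset U^{\lf'}$ of transcendence degree $m=b(\g^*)-\frac12\rk(\lf')^*$. The derivation $[\xi,\cdot]$ generates a locally finite action of $\Gamma=\Ga$ on $U^{\lf'}$.

Repeat the proof of Theorem \ref{fixed}(1), replacing \eqref{c3} by the closed condition $[V_d,V_d]=0$, and Lemma \ref{growth} by \eqref{gk}. This allows us to assume that $\C$ is $\Gamma$-stable. If $\Gamma$ acts trivially on it, we are done. Otherwise $\C^\Gamma\subset U^{\lf}$ has transcendence degree at least $m-1$. The difference $\rk\lf^*-\rk(\lf')^*$ is $0$ or $2$, and in the second case we are again done.

Suppose then that the ranks agree, so that $\ind\lf=\ind\lf'+1$. For a nilpotent Lie algebra, the invariant polynomials have transcendence degree equal to the index. Hence some element of $S(\lf)^{\lf}$ involves $\xi$. The derivative $\partial/\partial\xi$ preserves $S(\lf)^{\lf}$, because it generates the translations of $\lf^*$ by a character. So there is an invariant of degree exactly one in $\xi$. Its symmetrization is a central element of $U(\lf)$ of the form
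\[
c=a\xi+a',\qquad a,a'\in U(\lf'),\quad a\ne0 .
\]
The algebra $R=\C^\Gamma[c]$ is commutative and is contained in $U^{\lf}$. We claim that $\td R>\td\C^\Gamma$.

Choose $f\in\C$ with $[\xi,f]\ne0$. The map $\delta=[\,\cdot\,,f]:R\to U$ is a derivation which vanishes on $\C^\Gamma$. It is nonzero, since $\delta c=a[\xi,f]$ and $U$ is a domain. The integers $\deg\delta u-\deg u$, for $u\in R$ with $\delta u\neq0$, are bounded above by $\deg f$. Let $e$ be their maximum.

Then $\delta$ induces a nonzero derivation $\gr R\to S(\g)$ of degree $e$, which vanishes on $\gr\C^\Gamma$. In characteristic zero this shows that $\gr R$ is not algebraic over $\gr\C^\Gamma$. Hence $\td R\ge m$, which completes the induction. The transcendence degree cannot exceed the stated value, by Proposition \ref{rec} applied to symbols. \qed

\end{appendices}

\end{document}
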